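\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Hb}{\overline H}
\newcommand{\Mb}{\overline M}
\newcommand{\cE}{\mathcal E}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Uniform Approximations for the GI/GI/1 Queue under a\\ First-Moment Subexponentiality Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the tail of the steady-state waiting time $W_\infty$ of the GI/GI/1 queue by an exponential term plus a term that accounts for one big jump. The relative error vanishes uniformly on the positive axis as the traffic intensity tends to one, and uniformly in the traffic intensity (away from zero, unless arrivals are Poisson) as the level tends to infinity. Besides finite variances, we assume only that two independent copies of the integrated tail distribution satisfy $E[X_1\wedge X_2;\,X_1+X_2>x]\sim 2E[X_1]P(X_1>x)$. This covers the classes of Olvera-Cravioto and Glynn and of Denisov and Kugler, as well as almost exponential tails such as $e^{-x/\log x}$. For the M/G/1 queue with a hazard rate eventually decreasing to zero, the condition is also necessary, however the two parameters of the approximation are chosen. As a consequence, no approximation of this form holds for all subexponential distributions.
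\end{abstract}

\section{Introduction}

This paper is concerned with $P(W_\infty(\rho)>x)$, the tail of the steady-state waiting time of a first-in-first-out single-server queue with heavy-tailed processing times, when the traffic intensity $\rho$ and the level $x$ vary together. Two classical theorems describe the ends of the range. If $\rho\nearrow1$ with $(1-\rho)x$ bounded and the variances are finite, the tail is approximately exponential \cite{King}. If $\rho$ is fixed and the integrated tail distribution $F$ of the processing times is subexponential, then \cite{EV}
\begin{equation}\label{eq:PV}
P(W_\infty(\rho)>x)\sim\frac{\rho}{1-\rho}\,\Fb(x),\qquad x\to\infty.
\end{equation}
Our goal is to find out for which distributions the two can be joined into one uniform approximation.

For the M/G/1 queue, the regularly varying case was treated by Olvera-Cravioto, Blanchet and Glynn \cite{OBG}. Olvera-Cravioto and Glynn \cite{OG} extended the analysis to distributions whose cumulative hazard function $Q=-\log\Fb$ satisfies $\limsup tQ'(t)/Q(t)<1$, together with a lower bound on $tQ'(t)$ that forces more than three moments on the processing times. Under conditions of a similar type, Blanchet and Lam \cite{BL} obtained an approximation made of an exponential term, an integrated tail and a convolution. Both papers rest on Rozovskii's asymptotics for sums \cite{Roz}. For general random walks, Kugler and Wachtel \cite{KW} considered regularly varying increments. The most general result known to us is due to Denisov and Kugler \cite{DK}, who used sub- and supermartingales. Their uniform asymptotic requires $2+\epsilon$ moments and a tail of the form $x^{-2}e^{-g(x)}$, with $g$ increasing and $g(x)/x^\gamma$ decreasing for some $\gamma<1$. They derive it from two-sided bounds that are valid under a convolution condition with a prescribed rate. These uniform asymptotics all impose regularity on the tail and exclude almost exponential tails such as $e^{-x/\log x}$, which \cite{OG} explicitly leaves out. None of them has a converse.

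We replace the regularity hypotheses by a single condition, obtained by inserting the factor $X_1\wedge X_2$ into the definition of subexponentiality. Under it we prove a uniform approximation for the GI/GI/1 queue (Theorem \ref{T.Main}). One would naturally hope that subexponentiality alone suffices, as it does for \eqref{eq:PV}. We show that it does not. For the M/G/1 queue with a hazard rate eventually decreasing to zero, our condition is necessary and sufficient (Theorem \ref{T.Sharp}), and it fails for a subexponential mixture of exponentials with finite moments of all orders (Corollary \ref{C.Counter}).

The approach is to write $W_\infty(\rho)$ as a geometric sum of ladder heights and to separate the small summands from the large ones. The small ones are handled by Lundberg's change of measure. The use of a truncated Lundberg equation, and the general shape of the approximation, come from \cite{BG,BL,DK}. The possibility of passing from the increments to the ladder heights in that equation was suggested in \cite{DK}. The main new ingredient is the truncation level. In \cite{BL,DK} it is of order $1/(1-\rho)$, whereas we place it at the scale where the transition to the heavy tail regime occurs. With this choice, one inequality controls both the small summands and the event of two large ones, and no large deviations theorem for sums is needed.

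\section{Model Description}\label{S.Model}

Consider a GI/GI/1 queue whose processing times are distributed as $V$ and whose inter-arrival times are distributed as $\tau/\rho$. Here $0<\rho<1$, and $V$ and $\tau$ are independent and nonnegative, with $E\tau=EV$ and $E\tau^2<\infty$. The M/G/1 queue corresponds to an exponential $\tau$. Then $W_\infty(\rho)$ is distributed as the all-time maximum of a random walk with increments
\[
\xi=V-\tau/\rho,\qquad E\xi=-aEV,\qquad a=\frac{1-\rho}{\rho}.
\]
Let $\Gb(x)=P(V>x)$, which we take to be positive for all $x$, and let $F(x)=\int_0^x\Gb(t)\,dt/EV$ and $\Fb=1-F$. The cumulative hazard function of $F$ is $Q=-\log\Fb$, and its hazard rate is $q=\Gb/(EV\,\Fb)$. Let $X_1,X_2,\dots$ be iid with distribution $F$, and set $\mu=EX_1=EV^2/(2EV)$. We write $x\wedge y=\min\{x,y\}$ and $E[Z;A]=E[Z\,1(A)]$.

\begin{assumption}\label{A}
$EV^2<\infty$ and
\[
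\lim_{x\to\infty}\frac{E[X_1\wedge X_2;\ X_1+X_2>x]}{\Fb(x)}=2\mu.
\]
\end{assumption}

Recall that $F$ is subexponential if $P(X_1+X_2>x)\sim2\Fb(x)$. In that case, conditionally on a large sum, the smaller summand converges in distribution to $F$. Assumption \ref{A} implies subexponentiality (Lemma \ref{L.F}) and asks that the mean converge too. Related conditions on the smaller summand appear in the truncation sequences of \cite{DDS} and in the class of \cite{BBS}. The next result shows how much is covered.

\begin{prop}\label{P.Classes}
Suppose $EV^2<\infty$. Each of the following implies Assumption \ref{A}.
\begin{enumerate}
\item $\Fb(x/2)=O(\Fb(x))$.
\item $r=\limsup_{t\to\infty}tq(t)/Q(t)<1$ and $\liminf_{t\to\infty}tq(t)>1/(1-r)$.
\item $EV^{2+\epsilon}<\infty$ for some $\epsilon>0$, and $\Gb(x)\sim x^{-2}e^{-g(x)}$, where eventually $g$ is nondecreasing and $g(x)/x^\gamma$ is nonincreasing for some $\gamma\in(0,1)$.
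\item For large $x$, either $Q(x)=x/(\log x)^\alpha$ with $\alpha>0$, or $Q(x)=x/\log\log x$.
\end{enumerate}
\end{prop}

Case (b) contains the class of \cite{OG}, where the lower limit must exceed $2$ if $r=0$ and $4/(1-r)$ otherwise. Case (c) contains the class of the main theorem of \cite{DK}. Case (a) needs no moment of $V$ beyond the second, and the tails in (d) belong to neither class.

\section{Main results}\label{S.Main}

We first define the two parameters of the approximation. For $s,t>0$ let
\[
\phi_{s,t}(y)=(y\wedge t)\,e^{s(y\wedge t)},
\]
and let $T(s)$ be the unique solution of
\begin{equation}\label{eq:T}
E\,\phi_{s,2T(s)}(X_1)=2\mu .
\end{equation}
Thus $2T(s)$ is the level at which exponential tilting doubles the mean. Let $\theta=\theta(\rho)$ be the smallest positive solution $s$ of the truncated Lundberg equation
\begin{equation}\label{eq:theta}
E\,e^{s(\xi\wedge T(s))}=1,
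\end{equation}
and put $T=T(\theta)$. Lemmas \ref{L.F} and \ref{L.Root} show that these quantities exist. Finally, let $\psi(u)=(1+u)e^{-u}$ for $u\ge0$ and $\psi(u)=1$ for $u<0$. The approximation is
\begin{equation}\label{eq:A}
A(\rho,x)=e^{-\theta x}+\frac{\rho}{1-\rho}\,E\big[\psi(\theta(x-X_1));\ X_1>T\big].
\end{equation}

\begin{thm}\label{T.Main}
Under Assumption \ref{A},
\begin{equation}\label{eq:lim1}
\lim_{\rho\nearrow1}\ \sup_{x\ge0}\left|\frac{P(W_\infty(\rho)>x)}{A(\rho,x)}-1\right|=0.
\end{equation}
In addition, for every $\rho_0\in(0,1)$,
\begin{equation}\label{eq:lim2}
\lim_{x\to\infty}\ \sup_{\rho_0<\rho<1}\left|\frac{P(W_\infty(\rho)>x)}{A(\rho,x)}-1\right|=0,
\end{equation}
and for the M/G/1 queue \eqref{eq:lim2} also holds with $\rho_0=0$.
\end{thm}

\begin{remark}\label{R.Main}
(i) The expectation in \eqref{eq:A} equals $\int_0^\infty\theta^2ze^{-\theta z}\,\Fb(\max\{x-z,T\})\,dz$. The second term is therefore a continuous counterpart of the sum of the terms $(1-\rho)\rho^nn\Fb(x-n\mu)$ in \cite{OG}. The root $\theta$ takes the place of the truncated Cram\'er series used there.
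(ii) As $\rho\nearrow1$, the second term of \eqref{eq:A} is negligible for $x\le T$ and the first is negligible for $x\ge5T$; see the comment after Lemma \ref{L.Two}.
(iii) The proof of \eqref{eq:lim1} uses the increments only through $E\xi=-aEV$ and the properties \eqref{eq:xi} below. It therefore applies also to the model of \cite{DK}, in which $\xi=Z-aEV$ for a centered $Z$ with finite variance, and $V=Z^+$.
\end{remark}

Our second theorem shows that Assumption \ref{A} cannot be weakened when the hazard rate is eventually monotone, even if $\theta$ and $T$ are chosen freely. Its condition (b) is a first-moment version of Pitman's criterion for subexponentiality \cite{Pit}, which reads $\int_0^xe^{yq(x)}F(dy)\to1$.

\begin{thm}\label{T.Sharp}
Consider the M/G/1 queue with $EV^2<\infty$, and suppose that $q$ is eventually nonincreasing and tends to zero. The following are equivalent.
\begin{enumerate}
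\item Assumption \ref{A} holds.
\item $I(x)=\int_0^xy\,e^{yq(x)}F(dy)\to\mu$ as $x\to\infty$.
\item There exist functions $\theta(\rho)>0$ and $T(\rho)\ge0$ for which \eqref{eq:A} satisfies \eqref{eq:lim1}.
\end{enumerate}
\end{thm}

\begin{cor}\label{C.Counter}
Let $t_1=1$ and $t_{n+1}=e^{t_n}$, and consider the M/G/1 queue with
\[
\Gb(x)=c\sum_{n\ge1}t_n^{-1}t_{n+1}^{-2}\,e^{-x/t_n},
\]
where $c$ is a normalizing constant. All moments of $V$ are finite, and both the distribution of $V$ and $F$ are subexponential. Nevertheless, \eqref{eq:lim1} fails for every choice of $\theta(\rho)$ and $T(\rho)$ in \eqref{eq:A}.
\end{cor}

\begin{remark}
We do not claim that Assumption \ref{A} is necessary when $q$ is not eventually monotone or the arrivals are not Poisson. Nor do we treat infinite variances.
\end{remark}

Section \ref{S.Ladder} develops the estimates for the ladder heights and gives a first approximation in the form of a series. Theorems \ref{T.Main} and \ref{T.Sharp} are proved in Sections \ref{S.Proof1} and \ref{S.Proof2}. Section \ref{S.Examples} contains the proofs of Proposition \ref{P.Classes} and Corollary \ref{C.Counter}.

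\section{Uniform estimates for the ladder heights}\label{S.Ladder}

Assumption \ref{A} is in force in this section and the next. For finite measures on $[0,\infty)$, write $\overline\nu(x)=\nu(x,\infty)$, and write $\nu_1\preceq\nu_2$ if $\overline\nu_1(x)\le\overline\nu_2(x)$ for all real $x$, including negative ones. Equivalently, $\int f\,d\nu_1\le\int f\,d\nu_2$ for every nondecreasing $f\ge0$. This order is preserved by addition and by convolution with a finite measure.

Let $Y=X_1\wedge X_2$, and let $F_t$ be the restriction of $F$ to $(t,\infty)$. For $t\le x/2$ we have the identity, valid without Assumption \ref{A},
\begin{equation}\label{eq:split}
E[Y;\ X_1+X_2>x]=2\int_0^ty\,\Fb(x-y)F(dy)+E[Y;\ Y>t,\ X_1+X_2>x].
\end{equation}

\begin{lem}\label{L.F}
\begin{enumerate}
\item $F$ is subexponential. In particular it is long-tailed: $\Fb(x-1)\sim\Fb(x)$.
\item There is a function $\Delta(t)$, tending to zero as $t\to\infty$, such that for all $t>0$ and all nondecreasing $f\ge0$,
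\begin{equation}\label{eq:Delta}
E[Yf(X_1+X_2);\ Y>t]\le\Delta(t)\,E[f(X_1);\ X_1>t].
\end{equation}
In particular, $F_t*F_t\preceq t^{-1}\Delta(t)F_t$.
\item $T(s)$ is well defined, continuous and decreasing. Also, $sT(s)\to\infty$ both as $s\to0$ and as $s\to\infty$, and $T(s)\to0$ in the latter case.
\item For all $s,k>0$, $E[\phi_{s,T(s)}(X_1);\ X_1>k]\le\varepsilon(k)$, where $\varepsilon(k)=\sqrt{2\mu\Delta(k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide \eqref{eq:split} by $\Fb(x)$ and subtract $2E[X_1;X_1\le t]$. Assumption \ref{A} gives
\begin{equation}\label{eq:excess}
2\int_0^ty\Big(\frac{\Fb(x-y)}{\Fb(x)}-1\Big)F(dy)+\frac{E[Y;\ Y>t,\ X_1+X_2>x]}{\Fb(x)}\ \longrightarrow\ 2E[X_1;X_1>t]
\end{equation}
as $x\to\infty$. Both terms on the left are nonnegative.

(a) The first term in \eqref{eq:excess} is at least $2(\Fb(x-1)/\Fb(x)-1)E[X_1;1<X_1\le t]$. Letting $t\to\infty$ shows that $F$ is long-tailed. Hence $P(Y\le t,X_1+X_2>x)/\Fb(x)\to2F(t)$. By \eqref{eq:excess}, the upper limit of $P(Y>t,X_1+X_2>x)/\Fb(x)$ is at most $2E[X_1;X_1>t]/t$. Now let $t\to\infty$.

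(b) Let $\Delta(t)$ be the supremum over $x\ge t$ of the second term in \eqref{eq:excess}. That term is nonincreasing in $t$, so \eqref{eq:excess} implies $\Delta(t)\to0$. By definition, \eqref{eq:Delta} holds for $f=1_{(x,\infty)}$ with $x\ge t$. For $x<t$ both sides are the same as for $x=t$. The inequality therefore extends to all nondecreasing $f\ge0$.

(c) The function $E\phi_{s,t}(X_1)$ is continuous and strictly increasing in each variable. It tends to $0$ as $t\to0$, and to $\infty$ as $t\to\infty$ because a long-tailed distribution has no exponential moments. This gives the first assertion. If $sT(s)\le C$ along a sequence $s\to0$, then $2\mu\le E[X_1e^{(sX_1)\wedge2C}]\to\mu$, which is impossible. As $s\to\infty$ we have $E\phi_{s,t}(X_1)\to\infty$ for each fixed $t$, so $T(s)\to0$. Then $2\mu\le2T(s)e^{2sT(s)}$ gives $sT(s)\to\infty$.

(d) We have $\phi_{s,t}(X_1)\phi_{s,t}(X_2)\le Y\phi_{s,2t}(X_1+X_2)$. Take expectations on $\{Y>k\}$ and use \eqref{eq:Delta} to obtain
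\[
\big(E[\phi_{s,t}(X_1);\ X_1>k]\big)^2\le\Delta(k)\,E\phi_{s,2t}(X_1).
\]
For $t=T(s)$ the right side equals $2\mu\Delta(k)$.
\end{proof}

We now recall some standard facts; see \cite[Ch.~VIII]{Asm} or \cite[Ch.~XII]{Fel}. Let $H$ be the defective distribution of the first strict ascending ladder height, with total mass $1-p$. Let $H_-$ be the distribution of the first weak descending ladder height $-\chi\le0$. Put $U=\sum_{n\ge0}H^{*n}$ and $U_-=\sum_{n\ge0}H_-^{*n}$. Then $W_\infty(\rho)$ has distribution $pU$, we have $E\chi=aEV/p$, and
\begin{gather}
P(\xi\in\cdot)=H+H_--H*H_-,\label{eq:WH}\\
\Hb(x)=\int P(\xi>x-z)\,U_-(dz),\qquad P(\chi>x)=\int P(\xi<-x-z)\,U(dz),\qquad x\ge0.\label{eq:dual}
\end{gather}
For the M/G/1 queue, $H=\rho F$.

Fix $\rho_0\in(0,1)$. From now on $c$ and $C$ denote positive constants that may change from line to line and do not depend on $\rho\in[\rho_0,1)$. Uniformly in this range,
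\begin{equation}\label{eq:xi}
\begin{gathered}
P(\xi>1)\ge c,\qquad P(\xi>x)\le\Gb(x)\ \ (x\ge0),\qquad \xi^-\le\tau/\rho_0\in L^2,\\
E(\xi-x)^+\sim EV\,\Fb(x)\quad(x\to\infty).
\end{gathered}
\end{equation}
The last relation holds because $E\Fb(x+\tau/\rho_0)\le E(\xi-x)^+/EV\le\Fb(x)$ and $F$ is long-tailed.

\begin{lem}\label{L.H}
For $\rho\in[\rho_0,1)$ we have $\Hb(1)\ge c$, $ca\le p\le Ca$ and $H\preceq CF$. Moreover, $\Hb(x)\sim(p/a)\Fb(x)$ as $x\to\infty$, uniformly in $\rho\in[\rho_0,1)$.
\end{lem}

\begin{proof}
Clearly $\Hb(1)\ge P(\xi>1)\ge c$. Hence $U[z,z+1]\le U[0,1]\le1/\Hb(1)\le C$ for all $z$, and \eqref{eq:dual} gives $P(\chi>x)\le C\sum_{j\ge0}P(\xi^->x+j)$. By \eqref{eq:xi}, the right side is bounded by an integrable function of $x$ that does not depend on $\rho$. So $\chi$ is uniformly integrable. Also $E\chi\ge E\xi^-\ge E\xi^+\ge c$. Thus $c\le E\chi\le C$, which gives the bounds on $p$.

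Wald's identity gives $z/E\chi\le U_-(-z,0]\le(z+K)/E[\chi\wedge K]$ for all $z,K>0$. Therefore, by \eqref{eq:dual},
\[
\frac{E(\xi-x)^+}{E\chi}\le\Hb(x)\le\frac{E(\xi-x)^++K\Gb(x)}{E[\chi\wedge K]}.
\]
Here $\Gb(x)\le EV(\Fb(x-1)-\Fb(x))=o(\Fb(x))$, and $E[\chi\wedge K]/E\chi\to1$ uniformly in $\rho$ as $K\to\infty$. Together with \eqref{eq:xi}, this proves the uniform asymptotic. Since $\Hb\le1$, it also implies $H\preceq CF$.
\end{proof}

The next lemma transfers the Lundberg equation from the increments to the ladder heights.

\begin{lem}\label{L.Root}
The root $\theta$ exists for every $\rho\in(0,1)$ and satisfies
\begin{equation}\label{eq:bracket}
\int_{(0,T]}e^{\theta y}H(dy)\le1\le\int e^{\theta(y\wedge T)}H(dy).
\end{equation}
We have $\theta\ge ca$ for $\rho\in[\rho_0,1)$, and $\theta\le Ca$ for $\rho$ close to one. In particular, $\theta\to0$ and $\theta T\to\infty$ as $\rho\nearrow1$.
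\end{lem}

\begin{proof}
Fix $s,t>0$ and let $h=Ee^{-s\chi}<1$ and $J=\int_{(0,t]}e^{sy}H(dy)$. We integrate $f(y)=e^{s(y\wedge t)}$ against \eqref{eq:WH}. Let $z\le0$. For $y\le t$ we have $f(y+z)=e^{sy}e^{sz}$, and for $y>t$ we have $e^{st}e^{sz}\le f(y+z)\le e^{st}$. Hence, for some $\kappa\in[0,1]$,
\[
\int f\,d(H*H_-)=Jh+e^{st}\Hb(t)\big(1-\kappa(1-h)\big).
\]
Since $\int f\,dH=J+e^{st}\Hb(t)$ and $\int f\,dH_-=h$, it follows that
\begin{equation}\label{eq:fact}
Ee^{s(\xi\wedge t)}-1=(1-h)\big(J+\kappa e^{st}\Hb(t)-1\big).
\end{equation}
This proves \eqref{eq:bracket} at any root of \eqref{eq:theta}.

Now take $t=T(s)$, so that the left side of \eqref{eq:fact} is continuous in $s$. From $e^u\le1+ue^u$, the relation $H\preceq CF$ and \eqref{eq:T}, we get
\[
J+e^{st}\Hb(t)\le1-p+s\int\phi_{s,t}\,dH\le1-p+Cs.
\]
So \eqref{eq:fact} is negative for $s<p/C$. It is positive for large $s$, because $Ee^{s(\xi\wedge t)}\ge e^{st}P(\xi>t)\to\infty$ by Lemma \ref{L.F}(c). Thus $\theta$ exists and $\theta\ge ca$. As $\rho_0$ is arbitrary, existence holds for all $\rho$.

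Finally, as $s\to0$ we have $\Hb(t)\le C\Fb(t)=o(1/t)=o(s)$. Therefore, for small $s$,
\[
J\ge1-p-\Hb(t)+s\big(\Hb(1)-\Hb(t)\big)\ge1-p+cs.
\]
So \eqref{eq:fact} is positive at $s=2p/c$ when $\rho$ is close to one, and $\theta\le Ca$.
\end{proof}

Let $H_0$ and $H_1$ be the restrictions of $H$ to $(0,T]$ and $(T,\infty)$. Set $\tilde p=p+\Hb(T)$ and $R=\tilde p\sum_{n\ge0}H_0^{*n}$, which is a probability distribution. Let $\cE_s$ denote the exponential distribution with rate $s$.

\begin{lem}\label{L.Small}
As $\rho\nearrow1$, we have $\tilde p\sim p$, and there is a number $\tilde\theta$ with $0\le\tilde\theta-\theta=o(1/T)$ such that
\[
(1-o(1))\,\cE_{\tilde\theta}\preceq R\preceq\cE_\theta.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{L.F}(d) and \ref{L.H},
\begin{equation}\label{eq:atom}
e^{\theta T}\Hb(T)\le Ce^{\theta T}\Fb(T)\le C\varepsilon(T)/T=o(1/T).
\end{equation}
In particular $\Hb(T)=o(\theta)=o(p)$. Define $\tilde\theta$ by requiring that $\nu(dy)=e^{\tilde\theta y}H_0(dy)$ be a probability measure. The function $s\mapsto\int e^{sy}H_0(dy)$ has derivative at least $\Hb(1)-\Hb(T)\ge c$ for $s\ge0$. So \eqref{eq:bracket} and \eqref{eq:atom} give $0\le\tilde\theta-\theta=o(1/T)$. Consequently, for all $k>0$,
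\[
\int_{(k,\infty)}y\,\nu(dy)\le C\int_{(k,\infty)}\phi_{\theta,T}\,dH\le C\varepsilon(k).
\]

Let $O_x$ be the overshoot over $x\ge0$ of a renewal process with step distribution $\nu$. The distribution $R$ is that of the final position of a terminating renewal process with steps $H_0$. Changing measure up to the first passage above $x$ gives
\[
\overline R(x)=e^{-\tilde\theta x}\,Ee^{-\tilde\theta O_x}.
\]
This proves the upper bound. Since $\overline\nu(1)\ge c$, the renewal measure of $\nu$ gives mass at most $C$ to each unit interval. Thus, for $k\ge1$ and all $x\ge0$,
\[
P(O_x>k)\le C\sum_{j\ge0}\overline\nu(k+j)\le C\int_{(k,\infty)}y\,\nu(dy)\le C\varepsilon(k).
\]
Taking $k=\tilde\theta^{-1/2}$ shows that $Ee^{-\tilde\theta O_x}\to1$ uniformly in $x$.
\end{proof}

\subsection{A first approximation for $P(W_\infty(\rho)>x)$}

Put $B=a^{-1}F_T$ and $\cE=\cE_\theta$, and define
\[
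M_j=\cE^{*(j+1)}*B^{*j},\qquad j\ge0.
\]
The measure $M_j$ describes $j$ big jumps separated by stretches of small ones. Let $\widetilde M_j$ be the same measure with $\cE_{\tilde\theta}$ in place of $\cE$. The tail of $\cE^{*2}$ at $z$ is $\psi(\theta z)$, so
\begin{equation}\label{eq:AM}
A(\rho,x)=\Mb_0(x)+\Mb_1(x),\qquad x\ge0.
\end{equation}

\begin{prop}\label{P.Series}
There is a function $\zeta=\zeta(\rho)$, tending to zero as $\rho\nearrow1$, such that for $\rho$ close to one
\[
(1-\zeta)(\widetilde M_0+\widetilde M_1)\preceq P(W_\infty(\rho)\in\cdot)\preceq\sum_{j\ge0}(1+\zeta)^jM_j.
\]
\end{prop}

\begin{proof}
Expanding $(H_0+H_1)^{*n}$ and grouping the terms by the number of factors $H_1$ gives
\[
pU=\frac p{\tilde p}\sum_{j\ge0}R^{*(j+1)}*(H_1/\tilde p)^{*j}.
\]
The tail of $H_1$ at $x$ is $\Hb(\max\{x,T\})$. Since $T\to\infty$, Lemmas \ref{L.H} and \ref{L.Small} give
\[
(1-o(1))B\preceq H_1/\tilde p\preceq(1+o(1))B.
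\]
Now apply Lemma \ref{L.Small} to each factor $R$, keeping only $j=0,1$ for the lower bound.
\end{proof}

\section{Proof of Theorem \ref{T.Main}}\label{S.Proof1}

It remains to discard the terms with $j\ge2$ and to replace $\tilde\theta$ by $\theta$. Set
\[
D=\theta T,\qquad\delta=\theta\Delta(T)/a.
\]
As $\rho\nearrow1$ we have $D\to\infty$ and $\delta\to0$. Lemma \ref{L.F}(b) reads
\begin{equation}\label{eq:BB}
B*B\preceq(\delta/D)\,B.
\end{equation}
The next lemma shows that a stretch of small jumps much longer than $T$ is less likely than one big jump.

\begin{lem}\label{L.Two}
There is a constant $c_1>0$ such that the following hold for $\rho$ close to one.
\begin{enumerate}
\item $\Mb_1(z)\ge c_1(c_1/\delta)^{k-1}e^{-\theta z}$ for all integers $k\ge1$ and all $z\ge(2k+1)T$.
\item $(z/T)^2e^{-\theta z}\le C\,\Mb_1(z)$ for all $z\ge3T$.
\item $B*\cE^{*3}\preceq CD\,M_1$.
\item $M_{j+1}\preceq C\delta\,M_j$ for all $j\ge1$.
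\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{L.F}(d), $E\phi_{\theta,T}(X_1)\le\mu e^{\theta K}+\varepsilon(K)$ for every $K$. Hence $E\phi_{\theta,T}(X_1)\le\mu+o(1)$. The functions $\phi_{\theta,T}$ and $\phi_{\theta,2T}$ agree on $[0,T]$, so \eqref{eq:T} yields $E[\phi_{\theta,2T}(X_1);X_1>T]\ge\mu/2$ for $\rho$ close to one. Therefore
\[
\int e^{\theta(y\wedge2T)}B(dy)\ge\frac{\mu}{4aT}\ge\frac{c_1}{D}.
\]
Let $z\ge(2k+1)T$ and $y_1,\dots,y_k\ge0$, and put $v=\sum_i(y_i\wedge2T)$. Then $z-v\ge T$, so
\[
\psi\Big(\theta\Big(z-\sum_iy_i\Big)\Big)\ge\psi(\theta(z-v))\ge De^{-\theta z}e^{\theta v}.
\]
Integrating each $y_i$ against $B$ shows that the tail of $B^{*k}*\cE^{*2}$ at $z$ is at least $D(c_1/D)^ke^{-\theta z}$. On the other hand, \eqref{eq:BB} gives $B^{*k}*\cE^{*2}\preceq(\delta/D)^{k-1}M_1$. Comparing the two bounds proves (a).

(b) Use (a) with $\delta\le c_1/2$ and with $k$ determined by $(2k+1)T\le z<(2k+3)T$.

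(c) The tail of $\cE^{*3}$ at $z\ge0$ is $\psi(\theta z)+\frac12(\theta z)^2e^{-\theta z}$. The quantity $(\theta z)^2e^{-\theta z}$ is at most $3D\psi(\theta z)$ for $z\le3T$. By (b), it is at most $CD^2\Mb_1(z)$ for $z\ge3T$. Thus
\[
\cE^{*3}\preceq CD\,\cE^{*2}+CD^2M_1.
\]
Convolve with $B$ and use $B*M_1\preceq(\delta/D)M_1$.

(d) By \eqref{eq:BB} and (c), $M_2\preceq(\delta/D)B*\cE^{*3}\preceq C\delta M_1$. Convolve with $(B*\cE)^{*(j-1)}$.
\end{proof}

Part (a) with $k=2$ shows that $e^{-\theta x}=o(\Mb_1(x))$ uniformly in $x\ge5T$. By \eqref{eq:atom}, $\Mb_1(x)\le\Fb(T)/a=o(e^{-\theta T})$ for all $x$. Together these justify Remark \ref{R.Main}(ii).

\begin{proof}[Proof of Theorem \ref{T.Main}]
Proposition \ref{P.Series}, Lemma \ref{L.Two}(d) and \eqref{eq:AM} give
\[
P(W_\infty(\rho)>x)\le(1+o(1))A(\rho,x)
\]
uniformly in $x\ge0$. For the lower bound, write $\tilde\theta-\theta=\epsilon/T$ with $\epsilon\to0$. By Lemma \ref{L.Two}(b),
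\[
0\le e^{-\theta x}-e^{-\tilde\theta x}\le\epsilon\,(x/T)\,e^{-\theta x}\le\epsilon\big(3\Mb_0(x)+C\Mb_1(x)\big).
\]
Since $\psi'(u)=-ue^{-u}$ for $u\ge0$, we also have, for $z\ge0$,
\[
0\le\psi(\theta z)-\psi(\tilde\theta z)\le(\tilde\theta-\theta)\tilde\theta z^2e^{-\theta z}\le\frac{C\epsilon}{D}\,\overline{\cE^{*3}}(z).
\]
For $z<0$ the difference is zero. Put $z=x-y$ and integrate against $B(dy)$. By Lemma \ref{L.Two}(c), the tails of $M_1$ and $\widetilde M_1$ at $x$ differ by at most $C\epsilon\Mb_1(x)$. The lower bound in Proposition \ref{P.Series} now completes the proof of \eqref{eq:lim1}.

In view of \eqref{eq:lim1}, it suffices to prove \eqref{eq:lim2} with the supremum restricted to $\rho_0<\rho\le\rho_1$, for an arbitrary $\rho_1<1$. We show that $P(W_\infty(\rho)>x)$ and $A(\rho,x)$ are both asymptotic to $\Fb(x)/a$, uniformly in this range.

Monotone functions that converge pointwise to a continuous limit on a compact interval converge uniformly. If $\rho_0>0$, apply this to $P(W_\infty(\rho)>x)/\Fb(x)$, which is nondecreasing in $\rho$ and converges by \eqref{eq:PV}. For the M/G/1 queue, apply it on $[0,\rho_1]$ to
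\[
\frac{P(W_\infty(\rho)>x)}{\rho(1-\rho)\Fb(x)}=\sum_{n\ge1}\rho^{n-1}\frac{P(X_1+\dots+X_n>x)}{\Fb(x)},
\]
which converges to $(1-\rho)^{-2}$.

We turn to $A(\rho,x)$. There is $s_0>0$ such that $\theta\ge s_0$, and hence $T\le T(s_0)$, throughout the range. If $\rho_0>0$, this is Lemma \ref{L.Root}. For the M/G/1 queue, \eqref{eq:bracket} gives $1\le\rho(1+2\mu\theta)$, and also $e^{-\theta T}\le\rho$. In both cases, for $x\ge T(s_0)$,
\[
e^{-\theta x}\le C\rho e^{-s_0x},\qquad
\Fb(x)\le E[\psi(\theta(x-X_1));X_1>T]\le\int\Fb(x-z)\,\cE_{s_0}^{*2}(dz).
\]
As $F$ is long-tailed, $\Fb(x-z)\le Ce^{s_0z/2}\Fb(x)$ for all $x,z\ge0$. Hence $e^{-s_0x}=o(\Fb(x))$, and the last integral is asymptotic to $\Fb(x)$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{T.Sharp}}\label{S.Proof2}

Theorem \ref{T.Main} shows that (a) implies (c). We prove the other two implications in turn. Let $q$ be nonincreasing on $[y_0,\infty)$. For $x>y_0$, the function $y\mapsto e^{yq(x)}\Fb(y)$ is then nonincreasing on $[y_0,x]$, and so is the tilted density $e^{yq(x)}q(y)\Fb(y)$.

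\begin{lem}
Under the hypotheses of Theorem \ref{T.Sharp}, (b) implies (a).
\end{lem}

\begin{proof}
Use \eqref{eq:split} with $t=x/2\ge2y_0$. For $y\le t$ we have $\Fb(x-y)\le e^{yq(t)}\Fb(x)$. So the integral in \eqref{eq:split} lies between $\Fb(x)E[X_1;X_1\le t]$ and $\Fb(x)I(t)$, and is asymptotic to $\mu\Fb(x)$. The remaining term is
\[
E[Y;Y>t]=t\Fb(t)^2+\int_t^\infty\Fb(y)^2dy\le\Fb(x)\Big(2t\Fb(t)e^{tq(t)}+\int_x^\infty\Fb(y)\,dy\Big).
\]
It suffices to show that $t\Fb(t)e^{tq(t)}\to0$. Where $tq(t)\le1$, this follows from $\mu<\infty$. Where $tq(t)>1$, monotonicity of the tilted density gives
\[
\tfrac14\,t\Fb(t)e^{tq(t)}\le\int_{t/2}^ty\,e^{yq(t)}F(dy)\le I(t)-E[X_1;X_1\le t/2]\to0.\qedhere
\]
\end{proof}

For the converse we choose $\rho$ so that the Lundberg exponent matches a value of the hazard rate. We then compare the Laplace transforms of the two sides of the approximation after rescaling.

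\begin{lem}
Under the hypotheses of Theorem \ref{T.Sharp}, (c) implies (b).
\end{lem}

\begin{proof}
Suppose that (c) holds and (b) fails. Since $\liminf I(x)\ge\mu$, there are $\eta>0$ and $x_n\to\infty$ with $I(x_n)\ge(1+\eta)\mu$. All limits below are along this sequence or a subsequence, and the index $n$ is mostly suppressed.

\emph{Step 1: choice of $\rho$.} Let $s=q(x_n)\to0$, and choose $L\le x_n$ with
\[
\int_0^Ly\,e^{sy}F(dy)=(1+\eta)\mu.
\]
Then $sL\to\infty$, for otherwise dominated convergence would bound the integral by $\mu+o(1)$ along a subsequence. By monotonicity, the tilted density $e^{sy}q(y)\Fb(y)$ is $O(L^{-2})$ at $y=L$. Since $q(L)\ge s$, it follows that $e^{sL}\Fb(L)=o(1/L)$.

Put $X'=X_1\wedge L$, so that $E[X'e^{sX'}]\to(1+\eta)\mu$, and choose $\rho=1/Ee^{sX'}$. Split $E[e^{sX'}-1]/s$ at $X'=K/s$. The lower part tends to $\mu$ by dominated convergence, and the upper part is at most $C/K$. Hence $p=1-\rho\sim\mu s$, and $\rho\nearrow1$.

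Let $\theta$ and $T$ be the values given by (c) for this $\rho$. At $x=0$, \eqref{eq:lim1} gives $\Fb(T)=o(p)$, so the second term of \eqref{eq:A} tends to zero uniformly in $x$. By R\'enyi's theorem \cite{Kal}, $pW_\infty(\rho)$ converges in distribution to an exponential variable with mean $\mu$. So \eqref{eq:lim1} at $x=1/s$ gives $\theta\sim s$.

\emph{Step 2: rescaling.} Let $W'$ be the geometric sum obtained from $W_\infty(\rho)$ by replacing each $X_i$ with $X_i\wedge L$. For $t\ge0$ define
\[
u(t)=e^{sLt}P(W'>Lt),\qquad
w(t)=e^{sLt}\Big(e^{-\theta Lt}+\frac\rho p\,E[\psi(\theta(Lt-X'));X_1>T]\Big).
\]
Truncation at $L$ changes neither $P(W_\infty(\rho)>x)$ nor $A(\rho,x)$ for $x<L$. Hence $u/w\to1$ uniformly on $[0,1)$. Lundberg's inequality gives $u\le1$, so $w\le1+o(1)$ on $[0,1)$.

Set $b_n=(\theta-s)L$, and define measures $\Pi_n\le\Lambda_n$ on $[0,1]$ by
\[
\Lambda_n(dv)=\frac L\mu\,E[e^{sX'};X'/L\in dv],\qquad
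\Pi_n(dv)=\frac L\mu\,E[e^{sX'};X'/L\in dv,\ X_1>T].
\]
Then $\int v\,\Lambda_n(dv)\to1+\eta$. Since $\psi(y)\ge ye^{-y}$ for $y\ge0$ and $\rho\theta\mu/p\to1$,
\[
w(t)\ge e^{-b_nt}+(1+o(1))\int_{[0,t]}(t-v)e^{-b_n(t-v)}\,\Pi_n(dv).
\]
The first term shows that $\liminf b_n\ge0$. At $t=1/(2+b_n^+)$, the second shows that $\Pi_n[0,t/2]\le C/t$. Also $\Pi_n(t/2,1]\le(2/t)\int v\,\Lambda_n(dv)\le C/t$. Therefore
\begin{equation}\label{eq:mass}
\Pi_n[0,1]\le C(1+b_n^+).
\end{equation}

\emph{Step 3: Laplace transforms.} A hat denotes the Laplace transform. Fix $z\ge1$ and put $\lambda=s-z/L\sim s$ and $\Psi_n(z)=\int(1-e^{-zv})\Lambda_n(dv)$. We have $1-\rho Ee^{\lambda X'}=\rho\mu\Psi_n(z)/L$ and $\theta-\lambda=(b_n+z)/L$. Thus
\begin{align}
\hat u(z)&=\frac1{\lambda L}\Big(\frac p{1-\rho Ee^{\lambda X'}}-1\Big)=\frac{1+o(1)}{\Psi_n(z)}+o(1),\notag\\
\hat w(z)&=\frac1{b_n+z}+\frac\rho{p\lambda L}\Big(\frac{\theta^2E[e^{\lambda X'};X_1>T]}{(\theta-\lambda)^2}-\Fb(T)\Big)\notag\\
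&=\frac1{b_n+z}+(1+o(1))\frac{\hat\Pi_n(z)}{(b_n+z)^2}+o(1).\label{eq:what}
\end{align}
Pass to a subsequence along which $v\Lambda_n(dv)$ converges weakly on $[0,1]$. Write the limit as an atom of mass $d$ at zero plus $v\Lambda(dv)$, where $\Lambda$ is a measure on $(0,1]$. Then
\begin{equation}\label{eq:d}
d+\int v\,\Lambda(dv)=1+\eta,\qquad\Psi_n(z)\to\Psi(z)=dz+\int(1-e^{-zv})\Lambda(dv).
\end{equation}
The measure $\Lambda_n$ has a nonincreasing density on $(y_0/L,1)$, and its atom at $1$ tends to zero. By Helly's theorem, $\Lambda$ has a nonincreasing density on $(0,1]$.

By the extended continuity theorem \cite[Section XIII.1]{Fel}, $u(t)\,dt$ converges vaguely to a measure with transform $1/\Psi(z)\ge1/((1+\eta)z)$. This transform does not decay exponentially, so the limit charges $[0,1/2)$. If $b_n\to\infty$ along a subsequence, then \eqref{eq:mass} and \eqref{eq:what} give $\hat w(z)\to0$, contradicting $u/w\to1$ on $[0,1)$. We may therefore assume that $b_n\to b\in[0,\infty)$ and that $\Pi_n$ converges weakly to a finite measure $\Pi$. On $(0,1]$ we have $\Pi\le\Lambda$. The limits of $u(t)\,dt$ and $w(t)\,dt$ agree on $[0,1)$, so
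\[
\frac1{\Psi(z)}=\frac1{b+z}+\frac{\hat\Pi(z)}{(b+z)^2}+O(e^{-z}),\qquad z\to\infty.
\]

\emph{Step 4: contradiction.} Taking reciprocals gives
\begin{equation}\label{eq:recip}
\Psi(z)=z+b-\hat\Pi(z)+\frac{\hat\Pi(z)^2}{b+z+\hat\Pi(z)}+O(z^2e^{-z}).
\end{equation}
In particular $\Psi(z)-z\to b-\Pi\{0\}$ as $z\to\infty$. By \eqref{eq:d}, this forces $d=1$ and $\Lambda(0,1]=b-\Pi\{0\}<\infty$. Hence $\int v\,\Lambda(dv)=\eta>0$, and \eqref{eq:recip} becomes
\[
\big(\hat\Lambda(z)+\Pi\{0\}-\hat\Pi(z)\big)+\frac{\hat\Pi(z)^2}{b+z+\hat\Pi(z)}=O(z^2e^{-z}).
\]
Both terms on the left are nonnegative. The second shows that $\hat\Pi(z)$ decays exponentially, and then the first shows that $\hat\Lambda(z)$ does too. But $\Lambda$ is nonzero and has a nonincreasing density, so $\hat\Lambda(z)\ge c/z$ for $z\ge1$. This contradiction proves the lemma, and with it Theorem \ref{T.Sharp}.
\end{proof}

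\section{Examples}\label{S.Examples}

We finish by checking Assumption \ref{A} for the classes listed in Section \ref{S.Model}, and by showing that it fails for the distribution in Corollary \ref{C.Counter}.

\begin{lem}\label{L.h}
Suppose $F$ is long-tailed and $\mu<\infty$. Suppose also that, for some $y_0>0$ and some nondecreasing function $h$ on $[y_0,\infty)$,
\[
\Fb(x-y)\le h(y)\Fb(x)\quad(y_0\le y\le x/2),\qquad E[X_1h(X_1);X_1>y_0]<\infty.
\]
Then Assumption \ref{A} holds.
\end{lem}

\begin{proof}
Set $h(y)=h(y_0)$ for $y<y_0$, and use \eqref{eq:split} with $t=x/2$. The integral is asymptotic to $\mu\Fb(x)$ by dominated convergence. The last term is at most
\[
\Fb(t)E[X_1;X_1>t]\le\Fb(x)E[X_1h(X_1);X_1>t]=o(\Fb(x)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Classes}]
We apply Lemma \ref{L.h}, with $y_0$ large. If $g\ge0$ and $g(t)/t^\gamma$ is nonincreasing on $[y_0,\infty)$, where $0<\gamma<1$, then
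\begin{equation}\label{eq:g}
g(x)-g(x-y)\le\gamma y\,\frac{g(x-y)}{x-y}\le\gamma g(y),\qquad y_0\le y\le x/2.
\end{equation}
The middle expression tends to zero as $x\to\infty$ with $y$ fixed. This gives the long-tailed property in cases (b) and (c).

(a) Take $h$ constant. Since $\Fb$ is convex, $\Fb(x-1)-\Fb(x)\le2\Fb(x/2)/x=o(\Fb(x))$, so $F$ is long-tailed.

(b) Choose $\gamma\in(r,1)$ with $(1-\gamma)\liminf tq(t)>1$. Then $Q(t)/t^\gamma$ is eventually nonincreasing, and by \eqref{eq:g} we may take $h=e^{\gamma Q}$. Moreover,
\[
E[X_1e^{\gamma Q(X_1)}]=\frac1{1-\gamma}\int_0^\infty e^{-(1-\gamma)Q(y)}dy<\infty,
\]
because $\liminf Q(t)/\log t\ge\liminf tq(t)$.

(c) The moment condition gives $e^{-g(y)}=O(y^{-\epsilon})$. By \eqref{eq:g}, $\Gb(v-y)\le Ce^{\gamma g(y)}\Gb(v)$ for $v\ge2y$. Integrating over $v\ge x$ shows that we may take $h=Ce^{\gamma g}$. The required expectation is at most $C\int_{y_0}^\infty y^{-1}e^{-(1-\gamma)g(y)}dy<\infty$.

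(d) Here $Q$ is eventually concave and $q\to0$. We may take $h(y)=e^{Q(2y)-Q(y)}$, which is eventually increasing. The required expectation is $\int_{y_0}^\infty yq(y)e^{Q(2y)-2Q(y)}dy$. It is finite because $2Q(y)-Q(2y)\ge\sqrt y$ for large $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Counter}]
The integrated tail is $\Fb(x)=\sum_nw_ne^{-x/t_n}$, with $w_n=c't_{n+1}^{-2}$ for a constant $c'$. So both $\Gb$ and $\Fb$ have the form
\[
\overline K(x)=\sum_nv_ne^{-x/t_n},\qquad ct_{n+1}^{-3}\le v_n\le Ct_{n+1}^{-2}.
\]
All moments of $K$ are finite. As $K$ is a mixture of exponentials with unbounded means, its hazard rate decreases to zero.

We first check that $K$ is subexponential. For $i<j$, a sum of independent exponentials with means $t_i$ and $t_j$ has tail at most $e^{-x/t_j}/(1-t_i/t_j)$. Hence
\[
\overline{K*K}(x)\le2\sum_{j\ge2}\frac{v_je^{-x/t_j}}{1-t_{j-1}/t_j}+\sum_nd_n(x),\qquad d_n(x)=v_n^2(1+x/t_n)e^{-x/t_n}.
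\]
Any fixed term of either sum is $o(\overline K(x))$. Since $t_{j-1}/t_j\to0$, the first part is asymptotic to $2\overline K(x)$. For the second, put $y=x/t_n$ and note that $t_n/t_{n+1}\le1/e$. If $y\le10t_{n+1}$, then $1+y\le Ct_{n+1}$. If $y>10t_{n+1}$, then
\[
(1+y)e^{-y}\le Ce^{-y/2}e^{-x/t_{n+1}}\le Cv_{n+1}e^{-x/t_{n+1}},
\]
because $v_{n+1}\ge ce^{-3t_{n+1}}$. In both cases
\[
d_n(x)\le Cv_nt_{n+1}\big(v_ne^{-x/t_n}+v_{n+1}e^{-x/t_{n+1}}\big).
\]
Since $v_nt_{n+1}\to0$, we get $\sum_nd_n(x)=o(\overline K(x))$. Thus $\limsup\overline{K*K}(x)/\overline K(x)\le2$, and $K$ is subexponential.

Now let $x_n=t_nt_{n+1}$. In the series for $\Fb(x_n)$, the terms other than the $n$th add up to $O(e^{-2t_{n+1}})$. So $\Fb(x_n)\sim w_ne^{-t_{n+1}}$. Given the sum of two iid exponentials, the smaller one has conditional mean one quarter of that sum. Keeping only the case where $X_1$ and $X_2$ both come from the $n$th component, we obtain
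\[
\frac{E[X_1\wedge X_2;\ X_1+X_2>x_n]}{\Fb(x_n)}\ge\frac{w_n^2\,(x_n/4)\,t_{n+1}e^{-t_{n+1}}}{\Fb(x_n)}\sim\frac{c't_n}{4}\to\infty.
\]
Assumption \ref{A} fails, and Theorem \ref{T.Sharp} gives the conclusion.
\end{proof}

\begin{center}
\textbf{Table of Notation}

\medskip
\begin{tabular}{ll@{\qquad}ll}
$V,\ \tau,\ \xi,\ a$ & Section \ref{S.Model} & $Y,\ F_t,\ \preceq$ & Section \ref{S.Ladder}\\
$F,\ Q,\ q,\ \mu$ & Section \ref{S.Model} & $\Delta,\ \varepsilon$ & Lemma \ref{L.F}\\
$\phi_{s,t},\ T(s)$ & \eqref{eq:T} & $H,\ H_-,\ \chi,\ p$ & before \eqref{eq:WH}\\
$\theta,\ T$ & \eqref{eq:theta} & $R,\ \cE_s,\ \tilde\theta$ & Lemma \ref{L.Small}\\
$\psi,\ A(\rho,x)$ & \eqref{eq:A} & $B,\ M_j$ & before \eqref{eq:AM}\\
$I(x)$ & Theorem \ref{T.Sharp} & $D,\ \delta$ & before \eqref{eq:BB}
\end{tabular}
\end{center}

\end{document}
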